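\documentclass[11pt]{amsart}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\pal}{\partial}
\newcommand{\E}{\widetilde{E}}

\begin{document}

\title[Simple Elliptic Singularities: the $G$-function from the Hessian]
{Simple Elliptic Singularities: the $G$-function from the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The base of the versal deformation of an isolated hypersurface singularity is a Frobenius manifold, and its
genus one theory is governed by the $G$-function. For the simple elliptic singularities $\E_6,\E_7,\E_8$ this
function was determined by Strachan. A short proof of his formulae is given, complete in all three cases.
It works at the critical points of the superpotential, and reduces the problem to an elementary identity for
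Hessian matrices and the expansion of a few determinants of size two or three. It needs no analysis of caustics,
Virasoro constraints, structure constants or properties of hypergeometric functions, and no flat coordinate other
than the marginal one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

K. Saito's theory of primitive forms \cite{Sa2} turns the base of the versal deformation of an isolated
hypersurface singularity into a Frobenius manifold. This structure is genus zero data. The passage to genus one
requires one further function on the manifold, the $G$-function, which vanishes for the simple
singularities \cite{Gi}. For the simple elliptic singularities $\E_6,\E_7,\E_8$ it was found by
Strachan \cite{St}, whose three formulae may be combined into
\begin{equation}
G=\frac{n-12}{48}\,\log\left\{\frac{s'(t)}{\Delta(s)^{(n-5)/6}}\right\}.
\label{main}
\end{equation}
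Here $n=8,9,10$ is the Milnor number, $s$ is the marginal parameter, $t$ is the corresponding flat coordinate
and $\Delta$ is the discriminant given in (\ref{forms}) below.

The derivation in \cite{St} has three stages. Hertling's results on caustics \cite{He} show that $G$ depends on
$t$ alone. A Virasoro constraint \cite{DZ2} then expresses $dG/dt$ through fourth derivatives of the prepotential.
Finally these are evaluated from the structure constants of the Jacobi ring, the flat coordinates of Noumi and
Yamada \cite{NY} to second order, and the hypergeometric equation. The last stage is carried out for $\E_6$ and
outlined for $\E_7$ and $\E_8$. A second route passes through mirror symmetry with elliptic orbifold lines
\cite{ST,KrSh,MR}, whose genus one potentials have been calculated in \cite{ST,SZ}.

This note obtains (\ref{main}) straight from the expression for $G$ in canonical coordinates. Each derivative of
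$G$ is a sum over the critical points of the superpotential. The summands are interpolated by explicit polynomials,
and the sum then splits into a local term at one critical point and a term which depends only on the leading parts
of the polynomials. The local term vanishes, and the other term gives (\ref{main}). The fact that $G$ depends on $t$
alone needs no separate argument.

Several ingredients are taken from earlier work. The description of $dG$ through Hessians at critical points is due
to Givental \cite{Gi}. The variational formula (\ref{var}) is that of Dubrovin, Liu and Zhang
\cite[\S2.3]{DLZ}, who used it for the simple singularities. The polynomial $B$ below is the classical Bezoutian
(see \cite{SS}). For superpotentials in one variable, Kokotov and Korotkin \cite{KK} expressed the derivatives of
the $\tau$-function by data at a single critical point, and Kokotov and Strachan \cite{KS} integrated the result by
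comparing Taylor expansions. What appears to be new is Lemma \ref{local}(b,c), which makes such a comparison
possible in several variables, and its use to prove (\ref{main}).

\section{The $G$-function}

The standard reference for Frobenius manifolds is \cite{D}. Near a semisimple point there are canonical
coordinates $u_1,\ldots,u_n$, in which the vector fields $\pal_{u_i}$ are orthogonal idempotents. The metric is then
$\sum_i\eta_i\,du_i^2$, where
\begin{equation}
\eta_i=\langle e,\pal_{u_i}\rangle=\pal_{u_i}t\,.
\label{egorov}
\end{equation}
Here $e$ is the unit and $t$ is the flat coordinate defined by $dt=\langle e,\cdot\,\rangle$. By (\ref{egorov}) the
rotation coefficients $\gamma_{ij}=(\pal_{u_j}\sqrt{\eta_i})/\sqrt{\eta_j}$ are symmetric. The following result,
often taken as the definition of $G$, is also the starting point of \cite{St}.

\begin{theorem}[Dubrovin and Zhang \cite{DZ1}]
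On a semisimple Frobenius manifold the $G$-function, that is, the quasihomogeneous solution of Getzler's equations
\cite{Ge}, is given up to an additive constant by $G=\log\tau_I-\frac1{24}\log J$, where
\[
\pal_{u_i}\log\tau_I=\frac12\sum_{j\neq i}(u_i-u_j)\,\gamma_{ij}^2
\]
and $J$ is the Jacobian of the flat coordinates with respect to the canonical ones.
\end{theorem}

For all $i$ and $j$, equal or not, put
\[
A_{ij}=-\pal_{u_j}\log\eta_i\,.
\]
Then $\eta_iA_{ij}=\eta_jA_{ji}$ and $4\gamma_{ij}^2=A_{ij}A_{ji}$. Taking the determinant of the metric shows that
$J^2$ is a constant multiple of $\prod_j\eta_j$, so $-2\,\pal_{u_i}\log J=\sum_jA_{ji}=\sum_jA_{ij}\eta_i/\eta_j$.
Hence
\begin{equation}
48\,\pal_{u_i}G=\sum_{j=1}^nA_{ij}\left[\frac{\eta_i}{\eta_j}-6\,(u_j-u_i)A_{ji}\right].
\label{dG}
\end{equation}

\section{Elliptic Singularities}

With their marginal terms included, the simple elliptic singularities \cite{Sa1} are the following polynomials in
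$m=3,2,2$ variables.\footnote{Squares of further variables play no role and are omitted. The term $z_3^3$ printed in
the $\E_8$ superpotential of \cite{St} must be read as such a square, since the Milnor number there is $10$.}
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & f & \text{weights } w_a \text{ of the } z_a & n & \Delta(s)\\ \hline
\E_6 & z_1^3+z_2^3+z_3^3+s\,z_1z_2z_3 & \frac13,\ \frac13,\ \frac13 & 8 & 1+\frac1{27}s^3\\
\E_7 & z_1^4+z_2^4+s\,z_1^2z_2^2 & \frac14,\ \frac14 & 9 & 1-\frac14s^2\\
\E_8 & z_1^6+z_2^3+s\,z_1^4z_2 & \frac16,\ \frac13 & 10 & 1+\frac4{27}s^3
\end{array}
\label{forms}
\end{equation}
Throughout $\Delta\neq0$, so the singularity is isolated. Weights will always refer to the variables $z_a$ alone,
all parameters being treated as numbers. In each case $f$ has weight $1$ and
\begin{equation}
m-2\sum_aw_a=1\,.
\label{charge}
\end{equation}
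The versal deformation, or superpotential, is
\[
W=f+\sum_{\nu=1}^{n-1}s_\nu\phi_\nu\,,\qquad s_n=s\,,\qquad\phi_n=\pal f/\pal s\,,
\]
where $\phi_1,\ldots,\phi_n$ is a monomial basis of $\mathbb{C}[z_1,\ldots,z_m]/(\nabla f)$, and
$\phi_1,\ldots,\phi_{n-1}$ have weight less than $1$. Two features of the Frobenius structure on the space of
parameters $s_\nu$ will be needed:
\begin{itemize}
\item away from a hypersurface, $W$ has $n$ nondegenerate critical points $p_1,\ldots,p_n$, and the critical values
$u_i=W(p_i)$ are canonical coordinates;
\item the coordinate $t$ in (\ref{egorov}) is the marginal flat coordinate, which is a function of $s$ alone.
\end{itemize}
The first restates the definition of the multiplication through the Jacobi ring. The second holds because the metric
pairs flat coordinates whose scaling dimensions add up to $1$, and $e$ corresponds to the coordinate of dimension $1$.
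(A constant factor in the metric does not affect (\ref{dG}).)

For the flat structure of \cite{NY}, which is the one used in \cite{St},
\begin{equation}
t=s\,\frac{{}_2F_1(\frac23,\frac23;\frac43;1-\Delta)}{{}_2F_1(\frac13,\frac13;\frac23;1-\Delta)}\,,\qquad
t=s\,\frac{{}_2F_1(\frac34,\frac34;\frac32;1-\Delta)}{{}_2F_1(\frac14,\frac14;\frac12;1-\Delta)}\,,\qquad
t=s\,\frac{{}_2F_1(\frac5{12},\frac{11}{12};\frac43;1-\Delta)}{{}_2F_1(\frac1{12},\frac7{12};\frac23;1-\Delta)}
\label{flat}
\end{equation}
for $\E_6,\E_7,\E_8$ respectively. These expressions specify the function $s(t)$ in (\ref{main}), but they will not be used
in the proof.

\section{The Hessian at the critical points}

Fix values of the parameters for which the critical points are nondegenerate. Write $\pal_a=\pal/\pal z_a$, with
summation over repeated indices $a,b,c$. Let $\nabla^2W$ be the Hessian matrix and $(W^{ab})$ its inverse, and put
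\[
H=\det\nabla^2W\,,\qquad H_i=H(p_i)\,.
\]
Recall Piola's identity \cite[\S8.1]{Ev}, a consequence of the equality of mixed partial derivatives: the adjugate of
any Hessian matrix $M$ satisfies $\pal_a(\adj M)^{ab}=0$. Applied to $\adj\nabla^2W=(HW^{ab})$, it shows that the two
expressions
\[
D\phi=\pal_a\big(W^{ab}\pal_b\phi\big)=W^{ab}\big(\pal_a\pal_b\phi-\pal_a\log H\;\pal_b\phi\big)
\]
define the same operator near the critical points. For any polynomial $\phi$, polynomial vector field $\xi$ and
constant $u$,
\begin{equation}
D(\xi\cdot\nabla W)=2\dv\xi\,,\qquad D\big((W-u)\phi\big)=(u_j-u)\,D\phi+m\phi\qquad\text{at }p_j\,.
\label{rules}
\end{equation}
Both follow from the product rule and $\nabla W(p_j)=0$. For the first, note that
$W^{ab}\pal_b(\xi^c\pal_cW)=\xi^a+W^{ab}\pal_b\xi^c\,\pal_cW$, and that each term has divergence $\dv\xi$ at $p_j$.

A polynomial vector field $\xi$ has weight $q$ if each $\xi^a$ has weight $q+w_a$. Its divergence then has weight $q$,
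so it is a constant if $q=0$ and vanishes if $q<0$. A polynomial will be said to be of \emph{type} $(\alpha,\delta)$
if its monomials have weight at most $1$ and its part of weight $1$ can be written as
\[
\alpha\,\phi_n+\xi_0\cdot\nabla f\,,\qquad\text{with $\xi_0$ of weight $0$ and }\dv\xi_0=\delta\,.
\]
For example, $f$ and $W-u$ are of type $(0,\sum_aw_a)$ by Euler's relation.

\begin{lemma}\label{variation}
Let $\phi$ be of type $(\alpha,\delta)$ and let $X$ be the tangent vector $\sum_k\phi(p_k)\,\pal_{u_k}$. Then, for
every $j$,
\[
X(s)=\alpha\,,\qquad X(\log H_j)=D\phi(p_j)-2\delta\,.
\]
\end{lemma}

\begin{proof}
The polynomial $\phi-\alpha\phi_n-\xi_0\cdot\nabla W$ has only terms of weight less than $1$. Since the $\phi_\nu$
are a basis modulo $(\nabla f)$, and $W-f$ has only terms of weight less than $1$, descending induction on the
weight gives
\[
\phi=\psi+\xi\cdot\nabla W\,,\qquad\psi=\sum_\nu\alpha_\nu\phi_\nu\,,
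\]
where $\alpha_n=\alpha$ and $\xi-\xi_0$ is a sum of fields of negative weight. In particular $\dv\xi=\delta$.

As $\pal u_k/\pal s_\nu=\phi_\nu(p_k)$ and $\phi(p_k)=\psi(p_k)$, one has $X=\sum_\nu\alpha_\nu\,\pal/\pal s_\nu$.
Thus $X(s)=\alpha$ and $X(W)=\psi$. Differentiating $\nabla W(p_j)=0$ shows that $p_j$ moves with velocity
$-W^{ab}\pal_b\psi$, and so
\begin{equation}
X(\log H_j)=\big(W^{ab}\pal_a\pal_b\psi-W^{ab}\pal_b\psi\;\pal_a\log H\big)(p_j)=D\psi(p_j)\,.
\label{var}
\end{equation}
By (\ref{rules}) this equals $D\phi(p_j)-2\delta$.
\end{proof}

The polynomials to which this lemma will be applied are built as follows. Fix $i$, put $v=z-p_i$, and expand
$W=u_i+\sum_{k\geq2}W_k$ with $W_k$ homogeneous of ordinary degree $k$ in $v$. Define symmetric matrices
\begin{align*}
M&=\int_0^1(\nabla^2W)(p_i+rv)\,dr=\sum_k\frac1{k-1}\,\nabla^2W_k\,,\\
N&=\int_0^1(2r-1)\,(\nabla^2W)(p_i+rv)\,dr=\sum_k\frac{k-2}{k(k-1)}\,\nabla^2W_k\,,
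\end{align*}
and polynomials
\[
B=\det M\,,\qquad P=\tr\,(N\adj M)\,.
\]

\begin{lemma}\label{local}
These polynomials have the following properties:
\begin{itemize}
\item[(a)] $B(p_i)=H_i$, and $B(p_j)=0$ for $j\neq i$;
\item[(b)] $P(p_j)=(u_j-u_i)\,DB(p_j)$ for all $j$;
\item[(c)] $H-6P=H_i+O(|v|^3)$, and hence $D(H-6P)(p_i)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At $p_i$ one has $M=\nabla^2W$. Since $Mv=\nabla W$, the matrix $M$ is singular at every other critical point.

(b) Let $K=\sum_kW_k/k$, so that $v\cdot\nabla K=W-u_i$ and $2\nabla^2K=M+N$. The vector field
$\xi=(\adj M)\nabla K$ satisfies
\[
\xi\cdot\nabla W=\nabla K\cdot(\adj M)Mv=(W-u_i)B\,.
\]
Now $M$ is itself a Hessian matrix, that of $\sum_kW_k/(k-1)$, so Piola's identity gives
\[
2\dv\xi=\tr\big((M+N)\adj M\big)=mB+P\,.
\]
Applying $D$ to the first equation and using (\ref{rules}) yields $mB+P=(u_j-u_i)DB+mB$ at $p_j$.

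(c) Put $Y=\nabla^2(W_3+W_4)=O(|v|)$. The coefficient $\frac{k-2}{k(k-1)}$ vanishes for $k=2$ and equals $\frac16$
for both $k=3$ and $k=4$. Thus
\[
\nabla^2W=\nabla^2W_2+Y+O(|v|^3)\,,\qquad 6N=Y+O(|v|^3)\,,\qquad M=\nabla^2W_2+\tfrac12Y+O(|v|^2)\,.
\]
Let $h(r)=\det(\nabla^2W_2+rY)$ and work modulo $O(|v|^3)$. Then $H-H_i=h(1)-h(0)$ and $6P=h'(\frac12)$. To this
order $h$ is quadratic in $r$, so the two agree. Finally, $D$ involves only first and second derivatives.
\end{proof}

\section{The $G$-function for the simple Elliptic Singularities}

It remains to find the types of $B$, $P$ and $H$. This is the only step in which the three singularities are treated
separately.

\begin{lemma}\label{types}
Let $\kappa=27,16,18$ for $\E_6,\E_7,\E_8$ respectively. For every $i$, the polynomials $B$, $P$ and $H/n$ are all of
type
\[
\left(\kappa\Delta\,,\ \frac{n-11}{12}\,\kappa\,\frac{d\Delta}{ds}\right).
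\]
\end{lemma}

\begin{proof}
The substitution $z\mapsto p_i+rv$ differs from $z\mapsto rz$ only by terms of lower weight. Hence the $(a,b)$ entries
of $\nabla^2W$, $M$ and $N$ have weight at most $1-w_a-w_b$, and their parts of that weight are found by replacing $W$
by $f$ and $p_i$ by $0$. By (\ref{charge}), $B$, $P$ and $H$ have weight at most $1$, and their parts of weight $1$ are
found by the same replacement, which is made for the rest of the proof.

For $\E_6$ and $\E_7$ the polynomial $f$ is homogeneous of degree $k=3$ and $k=4$ respectively. So $M=\nabla^2f/(k-1)$ and
$N=\frac{k-2}{k}M$. As $(k-1)^m=n$ and $m(k-2)=k$, it follows that $B=P=H/n$. Expanding the Hessian determinant gives
\[
\E_6:\quad H/8=(27+s^3)\,z_1z_2z_3-\tfrac34s^2f\,,\qquad\qquad
\E_7:\quad H/9=(16-4s^2)\,z_1^2z_2^2+\tfrac83sf\,.
\]
The types are therefore $(27\Delta,-\frac34s^2)$ and $(16\Delta,\frac43s)$, as required.

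For $\E_8$ write $(x,y)=(z_1,z_2)$. Then $H=180x^4y+72sx^2y^2-16s^2x^6$ and
\[
M=\begin{pmatrix}6x^4+3sx^2y&sx^3\\ sx^3&3y\end{pmatrix},\qquad
N=\begin{pmatrix}4x^4+\frac95sx^2y&\frac35sx^3\\[2pt] \frac35sx^3&y\end{pmatrix}.
\]
In terms of $xf_x=6x^6+4sx^4y$ and $x^2f_y=3x^2y^2+sx^6$ one finds
\[
B=18\Delta\,x^4y-\tfrac23s^2\,xf_x+3s\,x^2f_y\,,\qquad P=B-\tfrac15s\,x^2f_y\,,\qquad H/10=B-\tfrac35s\,x^2f_y\,.
\]
The field $x^2\pal_y$ has zero divergence, so all three are of type $(18\Delta,-\frac23s^2)$, as required.
\end{proof}

\begin{theorem}[Strachan \cite{St}]
For $\E_{6,7,8}$ the $G$-function depends only on the marginal flat coordinate $t$. Up to an additive constant it is
given by (\ref{main}), that is,
\begin{align*}
\E_6:\qquad G&=-\frac1{24}\log\left\{\frac{s'(t)^2}{1+\frac1{27}s(t)^3}\right\},\\
\E_7:\qquad G&=-\frac1{24}\log\left\{\frac{s'(t)^{3/2}}{1-\frac14s(t)^2}\right\},\\
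\E_8:\qquad G&=-\frac1{24}\log\left\{\frac{s'(t)}{\left[1+\frac4{27}s(t)^3\right]^{5/6}}\right\},
\end{align*}
where $s(t)$ is obtained by inverting (\ref{flat}).
\end{theorem}

\begin{proof}
Fix $i$, and regard $s'=ds/dt$ as a function of $s$. By Lemmas \ref{local}(a) and \ref{types}, the first formula of
Lemma \ref{variation} with $\phi=B$ reads
\begin{equation}
H_i\,\pal_{u_i}s=\kappa\Delta\,,\qquad\text{so that}\qquad\eta_i=\pal_{u_i}t=\frac{\kappa\Delta}{s'H_i}\,.
\label{metric}
\end{equation}
This holds for every index, so $\eta_i/\eta_j=H_j/H_i$ and $A_{jk}=\pal_{u_k}\log(H_js'/\Delta)$. Lemma
\ref{variation} now shows that, for $\phi$ of type $(\alpha,\delta)$,
\begin{equation}
\sum_kA_{jk}\,\phi(p_k)=D\phi(p_j)+\lambda\,,\qquad\lambda=\alpha\,\frac{d}{ds}\log\frac{s'}{\Delta}-2\delta\,.
\label{sum}
\end{equation}
By Lemma \ref{types}, $\lambda$ takes the same value for $B$, $P$ and $H/n$, namely
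\[
\Lambda=\kappa\Delta\,\frac{dL}{ds}\,,\qquad\text{where}\quad L=\log\frac{s'}{\Delta^{(n-5)/6}}\,.
\]

Equation (\ref{sum}) is used three times. With $\phi=B$ it gives $H_iA_{ji}=DB(p_j)+\Lambda$, and so by Lemma
\ref{local}(b)
\[
(u_j-u_i)H_iA_{ji}=P(p_j)+\Lambda\,(u_j-u_i)\,.
\]
Substituting this into (\ref{dG}) yields
\[
48\,H_i\,\pal_{u_i}G=\sum_jA_{ij}\,(H-6P)(p_j)\;-\;6\Lambda\sum_jA_{ij}\,(u_j-u_i)\,.
\]
By (\ref{sum}) with $\phi=H-6P$ and Lemma \ref{local}(c), the first sum is $(n-6)\Lambda$. By (\ref{sum}) with
$\phi=W-u_i$, the second sum is $m-2\sum_aw_a=1$. Therefore
\[
48\,H_i\,\pal_{u_i}G=(n-12)\Lambda=(n-12)\,H_i\,\pal_{u_i}L\,,
\]
the last step by (\ref{metric}). Since $i$ was arbitrary, $dG=\frac{n-12}{48}\,dL$, which is (\ref{main}). Setting
$n=8,9,10$ gives the three formulae.
\end{proof}

\section{Discussion}

The extension of $G$ over the caustic, which is an input in \cite{St}, is here a consequence of the final formula.
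Moreover the form of the function $t(s)$ was never used, so (\ref{main}) holds for every Frobenius structure with the two
features listed in Section 3. For instance, replacing $t$ by $-1/t$ multiplies $s'$ by $t^2$ and so adds
$(\frac n{24}-\frac12)\log t$ to $G$, in agreement with the transformation law under inversion recorded in \cite{St}.

The same argument explains why the simple singularities behave differently. For these, $\eta_i$ is a constant multiple
of $1/H_i$ \cite[\S2.3]{DLZ} and $m-2\sum_aw_a<1$. The polynomials $B$, $P$ and $H$ then have no part of weight $1$,
so $\Lambda=0$, and the calculation reduces to
\[
48\,H_i\,\pal_{u_i}G=D(H-6P)(p_i)=0\,.
\]
This recovers Givental's result \cite{Gi}. For the simple elliptic singularities the Hessian has weight exactly $1$, and
the whole of the $G$-function comes from the terms of that weight.

\begin{thebibliography}{99}

\bibitem{D} B. Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable Systems and Quantum Groups,
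Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu and Y. Zhang, \emph{On the genus two free energies for semisimple Frobenius
manifolds}, Russ. J. Math. Phys. 19 (2012), 273--298; arXiv:1205.5990.

\bibitem{DZ1} B. Dubrovin and Y. Zhang, \emph{Bihamiltonian hierarchies in 2D topological field theory at one-loop
approximation}, Comm. Math. Phys. 198 (1998), 311--361.

\bibitem{DZ2} B. Dubrovin and Y. Zhang, \emph{Frobenius manifolds and Virasoro constraints}, Selecta Math. (N.S.) 5
(1999), 423--466.

\bibitem{Ev} L.C. Evans, \emph{Partial Differential Equations}, Graduate Studies in Mathematics 19, Amer. Math. Soc.,
1998.

\bibitem{Ge} E. Getzler, \emph{Intersection theory on $\overline{\mathcal M}_{1,4}$ and elliptic Gromov--Witten
invariants}, J. Amer. Math. Soc. 10 (1997), 973--998.

\bibitem{Gi} A.B. Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture},
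arXiv:math/9803053.

\bibitem{He} C. Hertling, \emph{Frobenius Manifolds and Moduli Spaces for Singularities}, Cambridge Tracts in
Mathematics 151, Cambridge University Press, 2002.

\bibitem{KK} A. Kokotov and D. Korotkin, \emph{On $G$-function of Frobenius manifolds related to Hurwitz spaces},
arXiv:math-ph/0306053.

\bibitem{KS} A. Kokotov and I.A.B. Strachan, \emph{On the isomonodromic tau-function for the Hurwitz spaces of branched
coverings of genus zero and one}, arXiv:math-ph/0402056.

\bibitem{KrSh} M. Krawitz and Y. Shen, \emph{Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic
orbifold $\mathbb{P}^1$}, arXiv:1106.6270.

\bibitem{MR} T. Milanov and Y. Ruan, \emph{Gromov--Witten theory of elliptic orbifold $\mathbb{P}^1$ and quasi-modular
forms}, arXiv:1106.2321.

\bibitem{NY} M. Noumi and Y. Yamada, \emph{Notes on the flat structures associated with simple and simply elliptic
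singularities}, in: Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 373--383.

\bibitem{Sa1} K. Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. 23 (1974), 289--325.

\bibitem{Sa2} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. 19 (1983),
1231--1264.

\bibitem{ST} I. Satake and A. Takahashi, \emph{Gromov--Witten invariants for mirror orbifolds of simple elliptic
singularities}, arXiv:1103.0951.

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew.
Math. 278/279 (1975), 174--190.

\bibitem{SZ} Y. Shen and J. Zhou, \emph{Ramanujan identities and quasi-modularity in Gromov--Witten theory},
arXiv:1411.2078.

\bibitem{St} I.A.B. Strachan, \emph{Simple elliptic singularities: a note on their $G$-function}, arXiv:1004.2140.

\end{thebibliography}

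\end{document}
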